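# A short barrier proof of Lu's differential Harnack inequalities for semilinear heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Lu reduced differential Harnack inequalities for $u_t=\Delta_Vu+H(u)$ to a system of ordinary differential inequalities. We give a short, self-contained proof of his compact, Neumann, local and global theorems. The Harnack quantity is a subsolution of a logistic equation, and we compare it with explicit supersolutions. One of these is built from the Harnack bound itself. It removes Lu's auxiliary weight, his third differential inequality and his three alternative growth conditions from the global theorem. His sharp inequalities for the logarithmic and Yamabe-type equations then follow from one substitution.

## 1. Known results and what is new

### Setting

Let $(M^n,g)$ be a connected Riemannian manifold, $V$ a $C^1$ vector field, and $L=\Delta+\langle V,\nabla\cdot\rangle$. We assume, for some $m>n$ and $K\ge0$, that
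$$\mathrm{Ric}-\tfrac12\mathcal L_Vg-\tfrac1{m-n}V^\flat\otimes V^\flat\ge-Kg .$$
Let $u$ be a smooth positive solution of $u_t=Lu+H(u)$, where $H\in C^2(0,\infty)$. Either $M$ is complete without boundary, or $M$ is compact with convex boundary and $\partial_\nu u=0$, where $\nu$ is the outer unit normal.

Put $f=\log u$, $q=|\nabla f|^2$ and $h(\xi)=e^{-\xi}H(e^\xi)$. Then
$$f_t=Lf+q+h. \tag{1}$$
The functions $h,h',h''$ are always evaluated at $f(x,t)$. Conditions involving them are required at every point of the domain of $u$ with $t>0$.

### Lu's theorems

**Theorem 1** (Lu [13, Theorems 2.1 and 2.2]). *Let $u$ be smooth for $t\ge0$. Let $\alpha>0$, $\gamma>0$, $\varphi$ and $c$ be $C^1$ functions of $t>0$ with*
$$\frac{4\gamma}{m}c+(\alpha-\gamma)h'+\alpha h''-2K\gamma-\gamma'\ge\frac\gamma\alpha\Big(\frac{4\gamma}{m}c-\alpha'\Big),\tag{L1}$$
$$\varphi'-\frac{2\gamma}{m}c^2+\frac\varphi\alpha\Big(\frac{4\gamma}{m}c-\alpha h'-\alpha'\Big)\ge0. \tag{L2}$$
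*Put $F=\gamma q-\alpha f_t+\alpha h-\varphi$.*

**(A)** *Suppose that $M$ is compact and $\frac{4\gamma}mc-\alpha h'-\alpha'>0$. Suppose that, as $t\downarrow0$, $\alpha$ and $\gamma$ have finite limits and $\varphi\to\infty$. Then $F\le0$.*

**(B)** *Suppose that $\partial M=\emptyset$ and $\gamma<\alpha$. Let $\beta\in C^1[0,\infty)$ satisfy $\beta(0)=0$, $\beta>0$ for $t>0$, and*
$$h'+\frac{\alpha'}\alpha+\frac{\beta'}\beta\le\frac{4\gamma\varphi}{m\alpha^2}. \tag{L3}$$
*Assume one of the following:*

- *(I) $\min\{\alpha-\gamma,\gamma\}\ge\epsilon>0$, and $\alpha,\beta$ are nondecreasing;*
- *(II) $\alpha$ and $\alpha^2\beta/\gamma$ are nondecreasing, and $\beta/(\gamma^2(\alpha-\gamma))$ is bounded;*
- *(III) $\alpha$, $\alpha^2/\gamma$ and $\beta$ are nondecreasing, and $\beta/(\alpha-\gamma)$ is bounded.*

*If $u$ is defined on all of $M$, then $F\le0$. If $u$ is defined only on $B(x_0,2R)$, then on $B(x_0,R)\times(0,\infty)$*
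$$\beta F\le C\cdot\begin{cases}
\dfrac{m\alpha^2\beta}{\epsilon}\Lambda_R+\dfrac{m^2\alpha^4\beta}{\epsilon^3R^2}&\text{in case (I)},\\[2ex]
\dfrac{m\alpha^2\beta}{\gamma}\Lambda_R+\dfrac{m^2\alpha^4}{R^2}&\text{in case (II)},\\[2ex]
\dfrac{m\alpha^2\beta}{\gamma}\Lambda_R+\dfrac{m^2\alpha^4}{\gamma^2R^2}&\text{in case (III)}.
\end{cases}\tag{2}$$
*Here $\Lambda_R=R^{-2}\big(1+\sqrt KR\coth(\sqrt KR)\big)$. The constant $C$ depends only on $m$ and on the bound assumed in (II) or (III).*

Inequality (2) is the local estimate proved in [13, Section 4]. The statement printed in [13, Theorem 2.2] omits the factor $\beta$ on the left. That is a misprint; see Remark 3.

The principal applications in [13] are the following. Put
$$\psi_a(t)=\frac{ma}{2(1-e^{-at})}\quad(a\neq0),\qquad \psi_0(t)=\frac m{2t}.$$

**Theorem 2** (Lu [13, Theorems 2.3 and 2.6]). *Let $K=0$, and let $u$ be a solution on $M\times(0,\infty)$.*

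1. *If $H(u)=au\log u$ with $a\ne0$, then $-L\log u\le\psi_a$. This is sharp on $\mathbb R^n$, with $V=0$ and $m\downarrow n$.*
2. *If $H(u)=\sum_{i=1}^N a_iu^{p_i}$ with $a_i\ge0$ and $p_i\le1$, then $-L\log u\le\psi_0$.*

### Earlier work

Such estimates begin with Li and Yau [10]. Time-dependent coefficients were used by Hamilton [7] and Li–Xu [9]. Bakry–Émery versions are due to X.-D. Li [11] and Y. Li [12].

For the heat equation, Bakry–Bolley–Gentil [1] proved a stronger inequality by semigroup methods. Qian [15] gave a general criterion on closed manifolds. Chen–Yu–Zhao [6] gave one on complete manifolds, using an auxiliary weight and extra growth conditions. Theorem 2(1) with $V=0$ is due to Cao, Fayyazuddin Ljungberg and Liu [4] when $a>0$ or $M$ is closed.

To my knowledge, Lu's is the only earlier proof of Theorems 1 and 2 in full. It treats the Neumann case by the strong maximum principle. It treats the noncompact case by maximizing $\beta\phi F$ over $M\times[0,T]$, where $\phi$ is a cutoff function. The coefficients may degenerate at $t=0$, and (I)–(III) serve to control this.

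Lu's proof of Theorem 2(1) has three cases. In the noncompact case with $a<0$, the coefficient $\gamma$ is defined piecewise through a family of nonlinear ODEs. A three-step continuation argument shows that their lifespans tend to infinity.

### What is new

We deduce both theorems from the following statement.

**Theorem 3.** *Let $u$ be a solution for $0<t\le T$. Let $\theta>0$ and $\psi$ be $C^1$ functions on $(0,T]$, and put*
$$W=\theta q-f_t+h-\psi,\qquad k=\frac{2\theta}m,\qquad \sigma=\theta'+2K\theta-(1-\theta)h'-h''.$$
*Assume that*
$$h'\psi-\psi'+\sigma s\le k\big(\psi+(1-\theta)s\big)^2\qquad\text{for all }s\ge0. \tag{S}$$
*Let $0<\tau<T$.*

**(a)** *If $M$ is compact and $W(\cdot,\tau)\le0$, then $W(\cdot,T)\le0$.*

**(b)** *If $\theta<1$ and $\psi>0$, then $W(\cdot,T)\le\psi(T)\big/\int_\tau^Tk\psi\,dt$. In particular,*
$$\int_0^T\theta\psi\,dt=\infty\quad\Longrightarrow\quad W\le0\ \text{ on }M\times(0,T].$$

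**(c)** *Let $\theta<1$, $\psi>0$ and $\partial M=\emptyset$. Here $u$ need only be defined near the closed ball $\overline B(o,R)$. If a positive $C^1$ function $b(t)$ satisfies $h'+b'/b\le2k\psi$, then*
$$W(o,T)\le\frac{\psi(T)}{\int_\tau^Tk\psi\,dt}+\frac1{b(T)}\max_{[\tau,T]}\frac{bE}{k},\qquad E=\frac{4\sqrt{mK}}R+\frac{14m}{\theta(1-\theta)R^2}. \tag{3}$$

The proof is simpler than the known one in three ways.

- **The initial time plays no role in the comparison.** The function $\psi/\int_\tau^tk\psi$ is automatically a barrier, and it is infinite at $t=\tau$. We can therefore work on $[\tau,T]$, where nothing degenerates, and let $R\to\infty$ before $\tau\downarrow0$. The global statement (b) needs no $c$, no $\beta$, no (L3), none of (I)–(III), and no regularity at $t=0$.
- **One first-contact argument covers every case.** It applies to closed manifolds, the Neumann problem and balls. Neither the strong maximum principle nor Hopf's boundary lemma is used.
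- **One substitution proves all of Theorem 2.** Taking $1-\theta$ proportional to $e^{-at}$ replaces the case distinction and the ODE continuation argument.

The other ingredients are classical. For $H=0$ and $V=0$, (S) is Qian's condition (B) in [15, Theorem 2.1]. Step 1 below is the Li–Yau computation, and versions of it appear in [6, 13]. Barriers that blow up on the boundary of a ball go back to Keller [8] and Osserman [14]. Additive spatial barriers were used for Harnack estimates in [3, 5].

## 2. Two standard facts

**The Bochner inequality.** Bochner's formula reads
$$\tfrac12L|\nabla v|^2-\langle\nabla v,\nabla Lv\rangle=|\nabla^2v|^2+(\mathrm{Ric}-\tfrac12\mathcal L_Vg)(\nabla v,\nabla v).$$
By Cauchy–Schwarz, $|\nabla^2v|^2+\frac1{m-n}\langle V,\nabla v\rangle^2\ge\frac1m(Lv)^2$. Hence
$$\tfrac12L|\nabla v|^2-\langle\nabla v,\nabla Lv\rangle\ge\tfrac1m(Lv)^2-K|\nabla v|^2. \tag{4}$$

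**Laplacian comparison** (see [11, 12]), in Calabi's form [2]. We say that $\tilde v$ *touches $v$ from above* at a point if $\tilde v\ge v$ near that point, with equality at it.

Let $\partial M=\emptyset$ and $r=d(o,\cdot)$. At each point $x$, the function $r^2$ is touched from above by a smooth function $\rho$ such that, at $x$,
$$|\nabla\rho|=2r,\qquad L\rho\le8m+2\sqrt{mK}\,r. \tag{5}$$

We include the proof for completeness. If $x=o$, take $\rho=r^2$. Otherwise let $z$ be the midpoint of a minimizing geodesic from $o$ to $x$. Then $d=d(z,\cdot)$ is smooth near the segment $(z,x]$.

Along this segment, (4) with $v=d$ gives $(Ld)'\le K-(Ld)^2/m$. So $w=Ld-\sqrt{mK}$ satisfies $w'\le-w^2/m$ wherever it is positive. If $w(x)>0$, it follows that $w>0$ and $(1/w)'\ge1/m$ on the whole segment. In either case $Ld\le m/d+\sqrt{mK}$ at $x$.

Now take $\rho=\frac12r(x)^2+2d^2$. Then $\rho\ge(\frac12r(x)+d)^2\ge r^2$, with equality at $x$. At $x$ we have $|\nabla\rho|=4d=2r$ and $L\rho=4+4d\,Ld\le4+4m+2\sqrt{mK}\,r$. Since $m>1$, this gives (5).

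## 3. Proof of Theorem 3

### Step 1. $W$ is a subsolution of a logistic equation

Let $P=\partial_t-L-2\langle\nabla f,\nabla\cdot\rangle$. Equation (1), the chain rule and (4) give
$$Pf_t=h'f_t,\qquad P\big(h(f)\big)=h'(h-q)-h''q,$$
$$Pq=2\langle\nabla f,\nabla Lf\rangle-Lq+2h'q\le-\tfrac2m(Lf)^2+2(K+h')q.$$
Combining these, and using $h-f_t=W+\psi-\theta q$, we get
$$PW\le-k(Lf)^2+h'W+(h'\psi-\psi'+\sigma q).$$
Put $p=\psi+(1-\theta)q$. By (1), $-Lf=W+p$. By (S), the last bracket is at most $kp^2$. Thus $PW\le(h'-2kp)W-kW^2$. In other words,
$$\mathcal NW\le0,\qquad\text{where}\quad \mathcal NY=PY-\mu Y+kY^2,\quad \mu=h'-2k\psi-2k(1-\theta)q. \tag{6}$$

### Step 2. First contact

**Lemma.** *Let $D\subset M$ be open. Let $Y$ be continuous on $D\times(\tau,T]$, and suppose that the subset $\{W\ge Y\}$ is compact. Suppose that at each point, $Y$ is touched from above by a $C^{2,1}$ function $\tilde Y$ with $\mathcal N\tilde Y>0$ at that point. If $\partial M\ne\emptyset$, suppose also that $\tilde Y$ depends only on $t$. Then $W<Y$.*

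*Proof.* Otherwise choose $(x_1,t_1)\in\{W\ge Y\}$ with $t_1$ minimal. By continuity, $W\le Y$ for $t\le t_1$, with equality at $(x_1,t_1)$. Put $Z=W-\tilde Y$. If $x_1$ is an interior point, then at $(x_1,t_1)$
$$Z=0,\qquad Z_t\ge0,\qquad\nabla Z=0,\qquad\nabla^2Z\le0. \tag{7}$$

The same holds if $x_1\in\partial M$. Indeed, the Neumann condition and convexity give
$$\partial_\nu Z=\theta\,\partial_\nu q=-2\theta\langle\nabla_{\nabla f}\nu,\nabla f\rangle\le0.$$
At a boundary maximum, $\partial_\nu Z\ge0$ and the tangential derivatives vanish. So $\nabla Z=0$. Taylor's formula now gives $\nabla^2Z(X,X)\le0$ for all inward vectors $X$. This extends to all $X$ by evenness and continuity.

By (7), $\mathcal NW-\mathcal N\tilde Y=PZ\ge0$ at $(x_1,t_1)$. This contradicts $\mathcal NW\le0<\mathcal N\tilde Y$. ∎

### Step 3. The barriers

**Proof of (a).** Let $\lambda=\max_{M\times[\tau,T]}\mu$ and $Y=\varepsilon e^{\lambda t}$, with $\varepsilon>0$. Then $\mathcal NY\ge kY^2>0$, and $W<Y$ at time $\tau$. Apply the Lemma with $D=M$, and let $\varepsilon\downarrow0$.

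**The time barrier.** From now on $\theta<1$ and $\psi>0$. Condition (S) with $s=0$ says
$$\psi'\ge(h'-k\psi)\psi. \tag{8}$$
Put
$$y(t)=\frac{\psi(t)}{\int_\tau^tk\psi}.$$
Then
$$\frac{y'}y=\frac{\psi'}\psi-ky\ge h'-k\psi-ky>\mu-ky.$$
So $\mathcal Ny>0$. Also $y\to\infty$ as $t\downarrow\tau$.

**Proof of (c).** On $D=B(o,R)$ put
$$\Theta=\frac{A}{b(t)\,(1-r^2/R^2)^2},\qquad A=\max_{[\tau,T]}\frac{bE}k.$$
Fix a point, take $\rho$ from (5), and set $\eta=1-\rho/R^2$. Then $\tilde\Theta=A/(b\eta^2)$ touches $\Theta$ from above there. At that point $0<\eta\le1$, and
$$\frac{\tilde\Theta_t}{\tilde\Theta}=-\frac{b'}b\ge h'-2k\psi,$$
$$\frac{L\tilde\Theta}{\tilde\Theta}=\frac{6|\nabla\rho|^2}{R^4\eta^2}+\frac{2L\rho}{R^2\eta}\le\frac{40m+4\sqrt{mK}\,R}{R^2\eta^2},$$
$$\frac{2\langle\nabla f,\nabla\tilde\Theta\rangle}{\tilde\Theta}\le\frac{8\sqrt q}{R\eta}\le2k(1-\theta)q+\frac{4m}{\theta(1-\theta)R^2\eta^2}.$$
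Since $\theta(1-\theta)\le\frac14$, these three lines give
$$\frac{P\tilde\Theta}{\tilde\Theta}\ge\mu-\frac E{\eta^2}\ge\mu-k\tilde\Theta.$$
Thus $\mathcal N\tilde\Theta\ge0$, and
$$\mathcal N(y+\tilde\Theta)=\mathcal Ny+\mathcal N\tilde\Theta+2ky\tilde\Theta>0.$$
The function $Y=y+\Theta$ tends to infinity as $t\downarrow\tau$ or $r\uparrow R$, while $W$ is bounded on the compact set $\overline B(o,R)\times[\tau,T]$. So the Lemma applies and gives $W<Y$. Evaluating at $(o,T)$ proves (3).

**Proof of (b).** If $M$ is compact, apply the Lemma with $D=M$ and $Y=y$. Otherwise use (c) with $b=1/\psi$, which is admissible by (8), and let $R\to\infty$. In both cases $W(\cdot,T)\le y(T)$.

For the last assertion, let $\tau\downarrow0$, and note that $T$ may be replaced by any smaller positive time. ∎

## 4. Proof of Theorem 1

Put $\theta=\gamma/\alpha$ and $\psi=\varphi/\alpha$, so that $F=\alpha W$. After division by $\alpha$, (L1) and (L2) read
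$$\sigma\le2kc(1-\theta),\qquad h'\psi-\psi'\le2kc\psi-kc^2.$$
For $s\ge0$ and $p=\psi+(1-\theta)s$, they give
$$h'\psi-\psi'+\sigma s\le k(2cp-c^2)\le kp^2.$$
This is (S). Fix $T>0$.

**(A)** Near $t=0$, the function $F+\varphi$ is bounded and $\varphi\to\infty$. So $W(\cdot,\tau)<0$ for small $\tau$, and Theorem 3(a) applies.

**(B)** Put $b=\alpha\beta$. Then (L3) reads $h'+b'/b\le2k\psi$. Since $\alpha$ is positive and nondecreasing, $b(t)\to0$ as $t\downarrow0$. At a fixed point of space, $h'$ is bounded on $[0,T]$. Hence
$$2\int_\tau^Tk\psi\,dt\ge\log\frac{b(T)}{b(\tau)}+\int_\tau^Th'\,dt\longrightarrow\infty\qquad(\tau\downarrow0).$$
In particular $\psi$ is positive at arbitrarily small times. Inequality (8) follows from (S) alone, and by Gronwall's lemma it keeps $\psi$ positive afterwards. So $\psi>0$, and Theorem 3(b) gives the global estimate.

For the local estimate, let $o\in B(x_0,R)$, so that $\overline B(o,R)\subset B(x_0,2R)$. Let $\tau\downarrow0$ in (3). Since $bW=\beta F$, we get
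$$\beta(T)F(o,T)\le\sup_{(0,T]}\left[\frac{2m\sqrt{mK}}{R}\cdot\frac{\alpha^2\beta}{\gamma}+\frac{7m^2}{R^2}\cdot\frac{\alpha^4\beta}{\gamma^2(\alpha-\gamma)}\right].$$
In case (I), bound $\gamma$ and $\alpha-\gamma$ below by $\epsilon$. In cases (II) and (III), replace the bounded factor in the second term by its bound. What remains is nondecreasing in time, so it is at most its value at $T$. Since $\sqrt K/R\le\Lambda_R$, this proves (2). ∎

## 5. Proof of Theorem 2

We show that $-Lf\le\psi_a$ whenever $K=0$ and there are constants $a\in\mathbb R$ and $\delta\in(0,1)$ with
$$0\le\delta(a-h')\le h''. \tag{9}$$
In part 1 we have $h(\xi)=a\xi$, so (9) is trivial. In part 2 we have $h(\xi)=\sum a_ie^{-(1-p_i)\xi}$. Then (9) holds with $a=0$, provided $\delta$ is smaller than every nonzero $1-p_i$.

The function $\psi_a$ is positive and solves $\psi_a'=a\psi_a-\frac2m\psi_a^2$. Fix $T>0$ and $0<\varepsilon<\delta$, and take
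$$\theta=1-\varepsilon e^{-at-|a|T},\qquad\psi=\frac{\psi_a}{1-\varepsilon}.$$
On $(0,T]$ we have $1-\varepsilon\le\theta<1$ and $\theta'=a(1-\theta)$. By (9),
$$\sigma=(1-\theta)(a-h')-h''\le0,\qquad h'\psi-\psi'\le\frac{2(1-\varepsilon)}m\psi^2\le k\psi^2.$$
So (S) holds. Also $\int_0^T\theta\psi\,dt=\infty$, because $\psi_a\sim m/(2t)$ as $t\downarrow0$. Theorem 3(b) gives $\theta q-f_t+h\le\psi$. Letting $\varepsilon\downarrow0$ and using (1), we obtain $-Lf\le\psi_a$.

For sharpness, take $M=\mathbb R^n$ and $V=0$. Every $m>n$ is admissible, so the inequality holds with $m=n$. With this value of $m$, let $G$ solve $G'=aG-\psi_a$, and put
$$f=-\frac{\psi_a(t)}{2n}|x|^2+G(t).$$
Then $f_t=\Delta f+|\nabla f|^2+af$ and $-\Delta f=\psi_a$. These are the extremal solutions used in [13]. ∎

## 6. Remarks

**1. The compact hypotheses suffice on complete manifolds when $\gamma<\alpha$.** Suppose that $u$ is smooth for $t\ge0$, that (L1) and (L2) hold with $0<\gamma<\alpha$, and that $\limsup_{t\downarrow0}\varphi/\alpha=\infty$. As in Section 4, $\psi>0$. By (8), $k\psi\ge h'-(\log\psi)'$. Integrating at a fixed point of space gives $\int_0^Tk\psi\,dt=\infty$. So $F\le0$ by Theorem 3(b), with no $\beta$ to be found.

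**2. The divergence condition in Theorem 3(b) cannot be dropped.** On $\mathbb R^n$ with $V=0$, $H=0$ and $K=0$, take a constant $\theta\in(0,1)$ and $\psi=1/(k(t+1))$. Then (S) holds. For the heat kernel, $W(0,t)=n/(2t)-\psi$ is positive for small $t$.

**3. The factor $\beta$ on the left of (2) is necessary.** Take $u=x_1+3R$ on $B(0,2R)\subset\mathbb R^n$, with $V=0$, $H=0$ and $K=0$. The functions
$$\gamma=1,\qquad\alpha=2,\qquad\varphi=2c=2m/t,\qquad\beta=\delta t$$
satisfy (L1)–(L3) and (I) for every $\delta>0$. The right side of (2) tends to $0$ with $\delta$. However, $F(0,t)=1/(9R^2)-2m/t$ is positive for large $t$.

## References

1. D. Bakry, F. Bolley, I. Gentil, *The Li–Yau inequality and applications under a curvature-dimension condition*, Ann. Inst. Fourier 67 (2017), 397–421.
2. E. Calabi, *An extension of E. Hopf's maximum principle with an application to Riemannian geometry*, Duke Math. J. 25 (1958), 45–56.
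3. X. Cao, M. Cerenzia, D. Kazaras, *Harnack estimate for the endangered species equation*, arXiv:1406.7033.
4. X. Cao, B. Fayyazuddin Ljungberg, B. Liu, *Differential Harnack estimates for a nonlinear heat equation*, J. Funct. Anal. 265 (2013), 2312–2330.
5. X. Cao, B. Liu, I. Pendleton, A. Ward, *Differential Harnack estimates for Fisher's equation*, Pacific J. Math. 290 (2017), no. 2; arXiv:1510.07606.
6. Z. Chen, C. Yu, F. Zhao, *On the Li–Yau type gradient estimate of Li and Xu*, arXiv:1706.06249.
7. R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993), 113–126.
8. J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.
9. J. Li, X. Xu, *Differential Harnack inequalities on Riemannian manifolds I: linear heat equation*, Adv. Math. 226 (2011), 4456–4491.
10. P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.
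11. X.-D. Li, *Liouville theorems for symmetric diffusion operators on complete Riemannian manifolds*, J. Math. Pures Appl. 84 (2005), 1295–1361.
12. Y. Li, *Li–Yau–Hamilton estimates and Bakry–Emery–Ricci curvature*, Nonlinear Anal. 113 (2015), 1–32.
13. Z. Lu, *Differential Harnack inequalities for semilinear parabolic equations on Riemannian manifolds I: Bakry–Émery curvature bounded below*, arXiv:2308.09563.
14. R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.
15. B. Qian, *Revisiting Li–Yau type inequalities on Riemannian manifolds*, arXiv:2105.03609.
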